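# A one-step proof of the improved Sobolev inequality for subelliptic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Kim extended Ledoux's Besov–Sobolev inequality to subelliptic diffusion operators satisfying the generalized curvature-dimension condition $CD(0,\rho_2,\kappa,d)$. We give a short, self-contained proof. A triangle inequality in $L^1$, integrated once over the levels of the function, gives all exponents $1\le p<q<\infty$ together. The proof needs no Li–Yau inequality, no weak-type estimate and no a priori $L^q$ bound. The constant is explicit and independent of $d$.

## 1. Introduction

### Setting and statement

We work in the framework of [BG, BK]. Let $M$ be a connected manifold with a smooth measure $\mu$. Let $L$ be a locally subelliptic diffusion operator with $L1=0$, symmetric and nonpositive on $C_0^\infty(M)$. Let $\Gamma$ be its carré du champ, and let $\Gamma^Z$ be a second smooth, symmetric, nonnegative first-order bilinear form. Put

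$$
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
$$

We write $|\nabla f|=\sqrt{\Gamma(f)}$ and $P_t=e^{tL}$. The space $W^{1,p}$ is the closure of $C_0^\infty$ for the norm $\|f\|_p+\|\nabla f\|_p$. Of the hypotheses of [BK], we keep the following, with their labels.

**(H.1)** There are $h_k\in C_0^\infty$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.

**(H.3)** For $g\in C_0^\infty$ and $T>0$, the functions $\Gamma(P_tg)$ and $\Gamma^Z(P_tg)$ are bounded on $[0,T]\times M$.

**(CD)** There are $\rho_2>0$ and $\kappa\ge0$ such that, for all smooth $f$ and all $\nu>0$,

$$
\Gamma_2(f)+\nu\,\Gamma_2^Z(f)+\frac\kappa\nu\,\Gamma(f)-\rho_2\,\Gamma^Z(f)\ \ge\ 0 .
$$

The condition $CD(0,\rho_2,\kappa,d)$ has $(Lf)^2/d$ on the right, so it implies (CD).

Like [BK], we use the basic properties of the heat semigroup. It is symmetric, preserves positivity and contracts every $L^p$. For $g\in C_0^\infty$, the function $P_tg$ is smooth on $[0,\infty)\times M$. Finally $P_t1=1$; Appendix B shows that this last property can be dispensed with.

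For $\alpha<0$, set $\|f\|_{B^\alpha_{\infty,\infty}}=\sup_{t>0}t^{-\alpha/2}\|P_tf\|_\infty$.

> **Theorem.** Assume (H.1), (H.3) and (CD), and put $K=\sqrt{2+4\kappa/\rho_2}$. Let $1\le p<q<\infty$ and $\theta=p/q$. Every $f\in W^{1,p}$ with finite $B^{\theta/(\theta-1)}_{\infty,\infty}$ norm belongs to $L^q$, and
> $$
> \|f\|_q\le\big(3^qq^2K\big)^{\theta}\,\|\nabla f\|_p^{\theta}\,\|f\|_{B^{\theta/(\theta-1)}_{\infty,\infty}}^{1-\theta}.
> $$

This contains the main theorem of Baudoin and Kim [BK, Theorem 1.1]. They also assume $d<\infty$ and a commutation relation (H.2) between $\Gamma$ and $\Gamma^Z$, and their constant is allowed to depend on $d$.

### Earlier proofs

In $\mathbb R^n$, the case $p=1$ was first obtained with wavelets; see Cohen, Dahmen, Daubechies and DeVore [CDDD] and the references there. Ledoux [L2] gave a semigroup proof for all $p$, valid also under nonnegative Ricci curvature. It starts from the pseudo-Poincaré inequality $\|f-P_tf\|_p\le C\sqrt t\,\|\nabla f\|_p$ and has three steps:

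1. a weak-type inequality;
2. the strong inequality, by truncation, assuming that $f\in L^q$;
3. a second run of the truncation argument, using step 1, to remove that assumption.

Baudoin and Kim follow these three steps. They derive the pseudo-Poincaré inequalities from two separate families of gradient bounds. One comes from the Li–Yau inequality of Baudoin and Garofalo [BG], and the other from the reverse Poincaré inequality of Baudoin and Bonnefont [BB].

Martín and Milman [MM] found a rearrangement inequality in $\mathbb R^n$ that gives $p>1$ at once, but does not by itself give $p=1$. Badr [B] extended their method to manifolds with volume doubling and Poincaré and pseudo-Poincaré inequalities. She uses interpolation of Sobolev spaces, and truncation at the endpoint. Kolyada and Pérez Lázaro [KP] proved a Lorentz-space extension in $\mathbb R^n$ that includes $p=1$. They too first assume that $f$ lies in the target space, and then remove this assumption by a weak-type estimate.

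### What is new

**The three steps become one.** We integrate only over levels below a height $R$, and for levels comparable to $R$ we omit the upper truncation. The error term is then exactly half of the finite quantity being estimated. Steps 1 and 3 disappear. Step 2 reduces to a triangle inequality, because we estimate $\int(|f|-u)_+\,d\mu$ instead of the distribution function.

**One $L^1$ estimate serves every $p$.** This removes the Li–Yau inequality, the $L^p$ gradient bounds and the distinction between $p<2$ and $p\ge2$. It is also why $d$ and (H.2) play no role. No doubling property, rearrangement or interpolation theorem is used in their place.

Several ingredients are not new. Truncation between two proportional levels is taken from [L2] and goes back to Maz'ya. Estimating truncations in $L^1$ before applying Hölder's inequality occurs, in $\mathbb R^n$, in [KP]. The lemma of Section 2 is known: its auxiliary function comes from [BB], and its duality argument from [L1]. We prove it in full, so that Sections 2 and 3 contain the whole passage from (CD) to the theorem.

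## 2. The $L^1$ estimate

**Lemma.** For $f\in W^{1,1}$ and $t>0$,

$$
\|f-P_tf\|_1\le K\sqrt t\,\|\nabla f\|_1. \tag{1}
$$

*Proof.* Let $g\in C_0^\infty$ with $|g|\le1$. Put $w=P_tg$, $A=\frac12+\frac\kappa{\rho_2}$, and

$$
H=t\,\Gamma(w)+\rho_2t^2\,\Gamma^Z(w)+Aw^2 .
$$

The operator $L-\partial_t$ sends $w^2$, $\Gamma(w)$, $\Gamma^Z(w)$ to $2\Gamma(w)$, $2\Gamma_2(w)$, $2\Gamma_2^Z(w)$ respectively. Hence, with $\nu=\rho_2t$,

$$
(L-\partial_t)H=2t\Big(\Gamma_2+\nu\Gamma_2^Z+\frac\kappa\nu\Gamma-\rho_2\Gamma^Z\Big)(w)\ \ge\ 0 .
$$

By (H.3), $H$ is bounded on $[0,T]\times M$ by some constant $N$. The nonnegative supersolution $N-H$ dominates the minimal solution with the same initial value, namely $P_t(N-Ag^2)=N-AP_t(g^2)$. Thus $H\le A$, and so $|\nabla P_tg|\le\sqrt{A/t}$.

For $f\in C_0^\infty$, it follows that

$$
\int g\,(f-P_tf)\,d\mu=\int_0^t\!\!\int\Gamma(P_sg,f)\,d\mu\,ds\le2\sqrt{At}\,\|\nabla f\|_1 .
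$$

Since $2\sqrt A=K$, taking the supremum over $g$ gives (1). It extends to $W^{1,1}$ by density. ∎

## 3. Proof of the theorem

Put $\beta=q/p-1>0$, so that $\theta/(\theta-1)=-1/\beta$. We may assume that $f\ne0$ and, by homogeneity, that its Besov norm is $1$. Then $\|P_tf\|_\infty\le t^{-1/(2\beta)}$. Define

$$
F(u)=\int(|f|-u)_+\,d\mu\quad(u>0),\qquad F(\infty)=0 .
$$

**The triangle inequality.** Let $T_af=\max(-a,\min(f,a))$, with $T_\infty f=f$. Given $0<u<v\le\infty$, split $f$ into

$$
f_0=T_{u/3}f,\qquad f_1=T_vf-T_{u/3}f,\qquad f_2=f-T_vf .
$$

Then $|f_0|\le u/3$ and $\|f_2\|_1=F(v)$. By the usual chain rule (recalled in Appendix A), $f_1\in W^{1,1}$ and $|\nabla f_1|=\mathbf 1_{\{u/3<|f|<v\}}|\nabla f|$.

Choose $\sqrt t=(3/u)^\beta$, so that $|P_tf|\le u/3$. In the identity

$$
f=\big[P_tf+f_0-P_tf_0\big]+(f_1-P_tf_1)+(f_2-P_tf_2),
$$

the square bracket has absolute value at most $u$. Therefore $(|f|-u)_+\le|f_1-P_tf_1|+|f_2-P_tf_2|$. Apply (1) to $f_1$ and $L^1$-contractivity to $f_2$:

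$$
F(u)\ \le\ K\Big(\frac3u\Big)^{\beta}\int_{\{u/3<|f|<v\}}|\nabla f|\,d\mu\ +\ 2F(v). \tag{2}
$$

**Its integral.** Fix $R>0$, and put

$$
\varphi=\min(|f|,R),\qquad I=\int_0^Ru^{q-2}F(u)\,du .
$$

The integral $I$ is finite, because $F(u)\le u^{1-p}\|f\|_p^p$ and $q>p$. By Tonelli's theorem,

$$
I\ \ge\ \int\!\!\int_0^{\varphi}u^{q-2}(\varphi-u)\,du\,d\mu=\frac{\|\varphi\|_q^q}{q(q-1)} . \tag{3}
$$

Let $c=4^{1/(q-1)}$. In (2), choose

$$
v=\begin{cases}cu&\text{if }cu<R,\\ \infty&\text{if }cu\ge R,\end{cases}
$$

and integrate against $u^{q-2}du$ over $(0,R)$. The last term of (2) contributes exactly

$$
2\int_0^{R/c}u^{q-2}F(cu)\,du=2c^{1-q}I=\tfrac12I .
$$

For the gradient term, note that $u<R$ and $u/3<|f(x)|<v$ imply

$$
\varphi(x)/c\le u\le3\varphi(x).
$$

The upper bound is immediate. The lower bound holds because either $|f(x)|<v=cu$, or $R\le cu$.

Put $\gamma=q-1-\beta=q(1-1/p)\ge0$. On this interval of values of $u$, we have $u^{q-2}(3/u)^\beta\le3^{q-1}\varphi(x)^\gamma/u$, and $du/u$ has total mass $\log(3c)$. Tonelli's theorem and Hölder's inequality therefore give

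$$
\tfrac12I\ \le\ 3^{q-1}K\log(3c)\int\varphi^\gamma|\nabla f|\,d\mu\ \le\ 3^{q-1}K\log(3c)\,\|\varphi\|_q^{\gamma}\,\|\nabla f\|_p .
$$

When $p=1$, read $\varphi^\gamma=1$.

Combine this with (3), and divide by $\|\varphi\|_q^\gamma$, which is positive and finite. Since $(q-1)\log(3c)\le q\log4\le 3q/2$, we obtain

$$
\|\min(|f|,R)\|_q^{\,q/p}\le3^qq^2K\,\|\nabla f\|_p .
$$

Letting $R\to\infty$ proves the theorem. ∎

**Remark.** Section 3 uses only (1) and the fact that each $P_t$ is a linear contraction of $L^1$ and $L^\infty$. So the $L^1$ pseudo-Poincaré inequality alone implies the improved Sobolev inequality for all $1\le p<q<\infty$.

## Appendix A. The chain rule

We recall why $T_bf-T_af$ belongs to $W^{1,1}$, with gradient $\mathbf 1_{\{a<|f|<b\}}\nabla f$, when $f\in W^{1,p}$ and $0<a<b\le\infty$.

Take $f_n\in C_0^\infty$ converging to $f$ in $W^{1,p}$. After passing to a subsequence, $f_n$ and $\nabla f_n$ converge almost everywhere and are dominated in $L^p$. Let $\psi$ be smooth, zero near $0$, with bounded derivative. Then $\psi(f_n)\in C_0^\infty$, $|\psi(s)|\le C|s|^p$ and $|\psi'(s)|\le C|s|^{p-1}$. By dominated convergence, $\psi(f)\in W^{1,1}$, with gradient $\psi'(f)\nabla f$.

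Now choose such functions $\psi_j$ with $0\le\psi_j'\nearrow\mathbf 1_{\{a<|s|<b\}}$. Dominated convergence on the set $\{|f|>a\}$, which has finite measure, gives the claim.

## Appendix B. Stochastic completeness is not needed

The identity $P_t1=1$ is quoted as a known fact in Section 2 of the arXiv text of [BK], whereas the final version of [BG] lists it among the hypotheses. A reader who grants it can skip this appendix. We used it only to obtain $H\le A$ in Section 2. Here we derive that bound from (H.1), (H.3) and (CD) alone, so the theorem holds under either convention.

Write $\iint$ for integration over $[0,T]\times M$. Let $U$ be smooth there, and let $\eta$ be Lipschitz with compact support in $M$. Integration by parts and the Cauchy–Schwarz inequality give

$$
\frac12\Big[\int\eta^2U_+^2\,d\mu\Big]_{t=0}^{t=T}+\iint\eta^2U_+\,(L-\partial_t)U
=\iint\eta^2U_+LU\le\iint\Gamma(\eta)\,U_+^2 . \tag{4}
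$$

The functions $w^2$ and $\Gamma(w)$ are bounded on $[0,T]\times M$. They are also integrable there, since $P_t$ decreases the $L^2$ norm and the Dirichlet energy. Hence they are square integrable. We show that $Z=\Gamma^Z(w)$ is square integrable too.

Put $Y=\Gamma(w)+\kappa w^2$ and $\varepsilon_k=\|\Gamma(h_k)\|_\infty$. For $0<s<1$, let $U=s^4Z+s^2\Gamma(w)+\kappa w^2$. Then $s^4Z\le U\le s^4Z+Y$, and (CD) with $\nu=s^2$ gives $(L-\partial_t)U\ge2\rho_2s^2Z$. With $\eta=(h_k-s)_+$, inequality (4) yields

$$
2\rho_2s^6\iint(h_k-s)_+^2Z^2\le2\varepsilon_ks^8\iint\mathbf 1_{\{h_k>s\}}Z^2+C,
$$

where

$$
C=2\sup_k\varepsilon_k\iint Y^2+\frac12\int(Z+Y)^2\big|_{t=0}\,d\mu<\infty .
$$

Integrating over $s\in(0,1)$ gives

$$
\Big(\frac{\rho_2}{126}-\frac{2\varepsilon_k}9\Big)\iint(h_k)_+^9\,Z^2\le C .
$$

Letting $k\to\infty$ shows that $\iint Z^2<\infty$, and therefore $\iint H^2<\infty$.

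Finally, apply (4) with $U=H-A$ and $\eta=h_k$. Since $(L-\partial_t)U\ge0$, and $U_+=0$ at $t=0$,

$$
\int h_k^2\,\big(H(T,\cdot)-A\big)_+^2\,d\mu\le2\varepsilon_k\iint H^2\longrightarrow0 .
$$

Thus $H(T,\cdot)\le A$ for every $T>0$. ∎
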